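# A short proof of the soundness and completeness of CL4

Claude

*Autonomous unpublished manuscript*

## Abstract

The system **CL4** axiomatizes the fragment of computability logic with parallel and choice connectives, choice and blind quantifiers, and both elementary and general atoms. Japaridze proved it sound and complete, with winning machines extracted effectively from proofs and counterinterpretations built from $\Delta_2$ predicates. We give a short, self-contained proof of this theorem, including both refinements. One lemma tells who wins a given run. Soundness follows by copying moves between linked atoms. Completeness follows by letting the environment, equipped with the halting oracle, keep the current formula unprovable. No auxiliary calculus is used, and completeness is not reduced to that of **CL3**.

## Contents

1. Introduction
2. Logic CL4
3. Preliminaries
4. Soundness of CL4
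5. Completeness of CL4
6. Appendix A: Variables that are both free and bound

# 1 Introduction

In computability logic [3], a formula denotes a game between a machine and its environment. It is valid if some machine wins that game under each interpretation of the atoms. The main theorem of [6] says that **CL4** proves exactly the valid formulas of its language.

The proof in [6], the only one known to us, is long in both directions. For soundness, proofs are translated into a second calculus with a third sort of atoms and then normalized. The resulting strategy is verified move by move through a theory of prefixation, manageability and finalization, and is then converted from one machine model to another. For completeness, general atoms are expanded into combinations of elementary ones, and **CL3**-proofs of the expanded formulas are translated back into **CL4**. This reduces the problem to the completeness of **CL3**, a substantial theorem of [5] whose proof uses yet another calculus. The same reduction appears for propositional systems in [4, 7].

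Three observations let us do without these constructions.

- The outcome of a run can be read off the parse tree of the original formula. There is no need to follow the game as it evolves.
- Moves need to be copied between two atoms only if the atoms have a common instance. That instance supplies a single game in which to check the copying, so proofs need no normalization.
- The environment may use the halting oracle, since the predicates only have to be $\Delta_2$. It can thus test provability directly. If it also plays in each general atom the number of that occurrence, then Rule **C** corresponds exactly to two occurrences having the same completed run.

Much is inherited. Reading proofs as strategies, the $m\times m$ games of Section 5, and the idea that the environment should choose differently in different occurrences come from [4, 6]. Copycat strategies are much older; see [2]. Using a spare variable to diagonalize against all machines, with $\Delta_2$ countermodels, comes from [5]. The closest relative of our counterstrategy is the one for **CL12** in [10], which also maintains unprovability. That system has no general atoms, and there each machine is defeated under its own interpretation. Marking occurrences by distinctive moves is also used in [9], and Lemma 3.1 resembles the definition of the propositional semantics in [11].

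We use no result of [5] or [6]. Apart from basic logic and recursion theory, the only imported fact is that a game is static if, in every legal position, at most one player has legal moves ([3], Proposition 4.8). It serves only to confirm that the $m\times m$ games are allowed as interpretations.

# 2 Logic CL4

The definitions in this section are those of [5, 6].

**Syntax.** A **term** is a variable or one of the constants $0,1,2,\ldots$. There are infinitely many **elementary** letters $p,q,\ldots$ and **general** letters $P,Q,\ldots$ of each arity. An **atom** is a letter applied to terms, or one of the logical elementary atoms $\top,\bot$. There is no equality. Formulas are built using $\neg$, the parallel connectives $\wedge,\vee$, the blind quantifiers $\forall,\exists$, and the choice operators, which form the **choice formulas**
$$G_1\sqcap\dots\sqcap G_n,\qquad G_1\sqcup\dots\sqcup G_n,\qquad \sqcap x\,G(x),\qquad \sqcup x\,G(x).$$
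We read $G\to H$ as $\neg G\vee H$. The **options** of a choice formula are $1,\ldots,n$ in the first two cases and all constants in the last two. An option $a$ selects the **component** $G_a$ or $G(a)$.

An occurrence is **positive** or **negative** according as it lies under an even or odd number of negations. A **quasiatom** is an occurrence of an atom or choice formula that lies under no choice operator. An occurrence of a choice formula **belongs to the environment** if it is a positive $\sqcap$ or a negative $\sqcup$. Otherwise it **belongs to the machine**.

The **elementarization** $\|E\|$ is obtained from $E$ by writing $\top$ for its $\sqcap$-quasiatoms and negative general quasiatoms, and $\bot$ for its $\sqcup$-quasiatoms and positive general quasiatoms. We call $E$ **stable** if $\|E\|$ is classically valid.

We state the rules in terms of **steps**, which lead from a conclusion $E$ to a premise.

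- An **A-step** replaces a choice quasiatom belonging to the environment by some $G_i$, or by $G(y)$ for a variable $y$ not occurring in $E$.
- A **B-step** replaces a choice quasiatom belonging to the machine by some $G_i$, or by $G(t)$ for a term $t$. If $t$ is a variable, neither the quasiatom nor a free occurrence of $x$ in $G(x)$ may lie under a quantifier on $t$.
- A **C-step** takes a positive and a negative general quasiatom with the same letter. In both, it changes that letter to one non-logical elementary letter of the same arity not occurring in $E$. We say that it **links** the two atoms.

The rules of **CL4** are as follows, with **B** combining **B1** and **B2** of [6].

**A** Infer a stable $E$ from a set of premises that contains, for each choice quasiatom of $E$ belonging to the environment, the results of all A-steps at it (for a connective) or of some A-step at it (for a quantifier).

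**B, C** Infer $E$ from the result of a B-step or a C-step on $E$.

A proof is a finite sequence of formulas, each inferred from earlier ones. Provability is recursively enumerable, because stability is.

**Games.** The players are $\top$ (the machine) and $\bot$ (the environment). We write $\wp$ for either player and $\neg\wp$ for the other. A **labmove** is a string, called a move, labeled with a player. A **run** is a finite or infinite sequence of labmoves, and a **position** is a finite run.

A **constant game** declares certain runs legal and assigns a winner to every run. A run is legal iff all its nonempty finite initial segments are. The special move $\spadesuit$ is never legal. A run whose first illegal move is made by $\wp$ is **$\wp$-illegal**, and is lost by $\wp$.

A run $\Delta$ is a **$\wp$-delay** of $\Gamma$ if each player makes the same sequence of moves in both, and whenever the $n$th move of $\wp$ follows the $k$th move of $\neg\wp$ in $\Gamma$, it does so in $\Delta$. A constant game is **static** if, for both $\wp$, every $\wp$-delay of a $\wp$-won run is $\wp$-won.

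A **valuation** $e$ maps variables to constants and fixes each constant. We write $e_{x/c}$ for $e$ with the value of $x$ reset to $c$, and $eE$ for $E$ with its free variables replaced by their values. A **game** $A$ assigns a constant game $e[A]$ to each $e$. It is static if every $e[A]$ is, and **finitary** if $e[A]$ is determined by the values of a fixed finite set of variables. It is **unistructural in $x$** if changing $e(x)$ never changes the legal runs. A **predicate** is a game in which only the empty run is legal; it is true when $\top$ wins that run.

To define the operations, let $\neg\Gamma$ be $\Gamma$ with all labels reversed. Let $\Gamma^{i.}$ be obtained by keeping the labmoves of the form $\wp\, i.\alpha$ and erasing their prefix "$i.$". At a valuation $e$:

- $\Gamma$ is legal (resp. $\wp$-won) in $\neg A$ iff $\neg\Gamma$ is legal (resp. $\neg\wp$-won) in $A$.
- $\Gamma$ is legal in $A_1\wedge\dots\wedge A_n$ iff every move has a prefix "$i.$" with $1\le i\le n$ and each $\Gamma^{i.}$ is legal in $A_i$. Such a run is $\top$-won iff every $\Gamma^{i.}$ is. For $\vee$, replace the last "every" by "some".
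- For $A$ unistructural in $x$, the games $\forall xA$ and $\exists xA$ have the legal runs of $A$. Such a run is $\top$-won iff it is $\top$-won in $e_{x/c}[A]$ for every (resp. some) $c$.
- In a $\sqcap$-game the empty run is $\top$-won. The other legal runs are $\langle\bot a,\Delta\rangle$, where $a$ is an option and $\Delta$ is legal in the selected component, $e[A_a]$ or $e_{x/a}[A]$. The winner is that of $\Delta$. For $\sqcup$, exchange $\top$ and $\bot$.

An **HPM** is a Turing machine that can make moves and has two additional read-only tapes, one listing a valuation and one showing the current position. In each clock cycle the environment may make finitely many moves, after which the machine may make one. An HPM **wins** $A$ if, for every valuation $e$ on its tape and every behavior of the environment, the resulting run is $\top$-won in $e[A]$. A game is **computable** if some HPM wins it.

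An **interpretation** $^*$ gives each non-logical $k$-ary letter $L$ a static game $L^*$, which is a predicate if $L$ is elementary, and a **canonical tuple** $x_1,\ldots,x_k$ of distinct variables. We put $e[(L(\vec t))^*]=e'[L^*]$, where $e'$ is $e$ with each $x_i$ reset to $e(t_i)$. The atoms $\top,\bot$ denote truth and falsity, and $^*$ commutes with the operators.

**Definition 2.1** An interpretation is **$F$-admissible** if, for every letter $L$ of $F$:

**(i)** $L^*$ depends on no variable of $F$ outside its canonical tuple;

**(ii)** $L^*$ is unistructural in $x_i$ whenever the $i$th argument of some occurrence of $L$ in $F$ is bound by a blind quantifier.

A formula $F$ is **valid** if $F^*$ is computable for all $F$-admissible $^*$. It is **clean** if none of its free variables is also quantified in it.

**Theorem 2.2** (Japaridze [6]) *A clean formula is provable in* **CL4** *iff it is valid. Moreover:*

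**Uniform-constructive soundness:** *From a proof of any formula $F$, clean or not, one can effectively construct an HPM that wins $F^*$ for all $F$-admissible $^*$.*

**Strong completeness:** *If $F$ is clean and unprovable, then $F^*$ is not computable for some $F$-admissible $^*$ under which elementary letters are finitary $\Delta_2$ predicates and general letters are $\sqcap,\sqcup$-combinations of such predicates.*

Cleanness is the customary convention on variables, made explicit for instance in [1, 8]. Theorem 2.7 of [6] does not mention it, but completeness fails without it. Appendix A shows this and gives the correct statement for arbitrary formulas. Theorem 2.2 is the conjunction of Lemmas 4.1 and 5.1.

# 3 Preliminaries

## 3.1 Reading a run

In this subsection and the next, fix a formula $F$, an $F$-admissible $^*$ and a valuation $e$. For a tuple $\vec c$ of constants, let $L[\vec c]$ be the static constant game $e[(L(\vec c))^*]$.

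The **nodes** of $F$ are the occurrences of its subformulas. The **address** of a node is formed by walking down to it from the root and writing "$i.$" on entering the $i$th argument of a parallel connective.

A run $\Gamma$ gives **local runs** $\Gamma_G$ to certain nodes $G$, which we call **reached**. The root gets $\Gamma$. A node that gets $\Delta$ passes it down as follows.

- A negation gives $\neg\Delta$ to its child, and a blind quantifier gives $\Delta$.
- A parallel connective gives $\Delta^{i.}$ to its $i$th child.
- A $\sqcap$-node with $\Delta=\langle\bot a,\Delta'\rangle$, or a $\sqcup$-node with $\Delta=\langle\top a,\Delta'\rangle$, where $a$ is an option, is **resolved by** $a$. It gives $\Delta'$ to the selected child (its only child, for a quantifier). Other choice nodes pass nothing down.

A labmove is **stray** if it neither resolves a node nor arrives at an atom. The fate of a labmove depends only on the labmoves before it. Once a node $G$ with address $\gamma$ is reached, a further move $\gamma\alpha$ appends $\alpha$ to $\Gamma_G$, with its label reversed iff $G$ is negative. In particular, a choice node can be resolved only by the player it belongs to.

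The **residue** of $\Gamma$ is the closed formula obtained from $eF$ by replacing, from the top down, each resolved node by its selected component. Its quasiatoms are the reached atoms and the reached unresolved choice nodes.

If a reached atom appears in the residue as $L(\vec t)$, its **instances** are the tuples $g(\vec t)$, where $g$ ranges over all valuations. Every variable in $\vec t$ is blindly bound. Hence, by Definition 2.1(ii), the games $L[\vec c]$ have the same legal runs for all instances $\vec c$. We call these the legal runs of the atom.

The **$\Gamma$-reading** of the residue is its classical evaluation over the set of constants, with quasiatoms read as follows. A $\sqcap$-quasiatom is true and a $\sqcup$-quasiatom is false. An atom $G$ with letter $L$ is true at an instance $\vec c$ iff $\Gamma_G$ is $\top$-won in $L[\vec c]$.

**Lemma 3.1**

*(a) $\Gamma$ is legal in $e[F^*]$ iff it has no stray labmove and the local run of every reached atom is legal.*

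*(b) A legal $\Gamma$ is $\top$-won in $e[F^*]$ iff its residue is true in the $\Gamma$-reading.*

**Proof.** Keeping the games $L[\vec c]$ fixed, we prove both clauses for all runs, with any node $G$ in place of $F$ and with any valuation $g$ differing from $e$ only at variables of $F$ in place of $e$. We use induction on $G$.

For an atom, Definition 2.1(i) gives $g[(L(\vec t))^*]=L[g(\vec t)]$, which is what is needed. For $\neg,\wedge,\vee$, the induction step is the definition of the operation.

Let $G$ be a choice node. If the run is empty, it is legal, and it is $\top$-won exactly when $G$ is a $\sqcap$-node. If its first labmove resolves $G$ by $a$, apply the induction hypothesis to the selected child and the rest of the run, using $g_{x/a}$ in the quantifier case. Otherwise the first labmove is both stray and illegal.

Let $G$ be $\forall xH$ or $\exists xH$. The residue for $H$ and $g_{x/c}$ is the body of the residue for $G$ and $g$, with $c$ put for $x$. By Definition 2.1(ii), the criterion in (a) is the same for all $c$. As $e$ is arbitrary, $H^*$ is therefore unistructural in $x$, so $G^*$ is defined and (a) holds for it. Clause (b) is now the classical truth condition for the quantifier. □

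## 3.2 Descents

A **descent** is a finite sequence of steps starting from $F$, accompanied by a valuation $f$ that is initially $e$. Each quasiatom met along the way stems from a unique node of $F$, with which we identify it. Each A- or B-step **selects** an option for its node:

- a step to $G_i$ selects $i$;
- a B-step to $G(t)$ selects $f(t)$;
- an A-step to $G(y)$ may select any constant $c$, and resets $f(y)$ to $c$.

The descent **agrees with** $\Gamma$ if the nodes at which it takes A- or B-steps are exactly those resolved by $\Gamma$, with the same options.

**Lemma 3.2** *Suppose a descent ending with $E$ and $f$ agrees with $\Gamma$. Then $fE$ is the residue of $\Gamma$, except that each linked pair of atoms bears the letter introduced by its C-step. That letter occurs nowhere else in $E$.*

**Proof.** An A- or B-step changes $fE$ just by replacing one quasiatom with the selected component, because $y$ is new and $t$ is not captured. The residue arises from $eF$ by the same replacements, and replacements at disjoint nodes commute. A C-step changes only two occurrences of a letter. Later steps neither erase nor duplicate these occurrences, so their letter is never introduced again. □

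Thus, to compare the value of $f\|E\|$ in a structure with the $\Gamma$-reading of the residue, it suffices to compare the reached atoms.

## 3.3 Copying

Let two runs $\Gamma^+$ and $\Gamma^-$ grow in time, one labmove at a time. Call the $\bot$-labeled moves of $\Gamma^+$ and the $\top$-labeled moves of $\Gamma^-$ **originals**, and the remaining moves **copies**. The runs grow **by copying** if, for each $\wp$ and $k$, the $k$th $\wp$-labeled copy repeats the $k$th $\wp$-labeled original and is made after it.

**Lemma 3.3** *Let $A$ be a static constant game, and let $\Gamma^+,\Gamma^-$ grow by copying.*

*(a) If every original gets copied and $\Gamma^-$ is $\top$-won in $A$, then so is $\Gamma^+$.*

*(b) If both runs are legal in $A$ at some moment and the next labmove is a copy, then both remain legal after it.*

**Proof.** (a) Each player has the same sequence of moves in both runs. Suppose the $n$th $\top$-move follows the $k$th $\bot$-move in $\Gamma^-$. The former is copied to $\Gamma^+$ still later, and the original of the latter appeared in $\Gamma^+$ still earlier. So they come in the same order in $\Gamma^+$. Hence $\Gamma^+$ is a $\top$-delay of $\Gamma^-$, and $A$ is static.

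(b) Suppose the copy is $\top$-labeled. Imagine that it is followed by all other outstanding copies, and then by an original $\bot\spadesuit$ and its copy. The legal position $\Gamma^-$ has then gained only $\bot$-labeled moves, including $\spadesuit$. It is thus $\bot$-illegal, hence $\top$-won. By (a), the extended $\Gamma^+$ is $\top$-won, hence not $\top$-illegal. Its first new labmove, the copy in question, was therefore legal.

For a $\bot$-labeled copy, use $\top\spadesuit$ instead. Then $\Gamma^+$ becomes $\top$-illegal, so by (a) the extended $\Gamma^-$ is $\bot$-won, hence not $\bot$-illegal. □

Clause (b) is a special case of Lemma 4.7 of [3], which is also the source of the move $\spadesuit$.

## 3.4 Countermodels

A **structure** will always have the set of constants as its universe, with each constant denoting itself. The next lemma is the familiar arithmetical form of Gödel's completeness theorem, due to Hilbert, Bernays and Kleene (see [12]).

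**Lemma 3.4** *Every non-valid sentence $S$ of classical logic without equality is false in a structure whose atomic sentences are decidable with the halting oracle, uniformly in $S$.*

**Proof.** Read $\forall$ as $\neg\exists\neg$, and list all classical sentences $S_0,S_1,\ldots$. Start with $T=\{\neg S\}$. At stage $k$, add $S_k$ to $T$ if this is consistent, and add $\neg S_k$ otherwise. If $S_k=\exists xG(x)$ was added, also add $G(c)$ for the first constant $c$ not occurring in $T$.

At each stage $T$ is finite and consistent, so the oracle can carry out the construction. The union of the stages is complete, consistent and has witnesses. Declare an atomic sentence true iff it lies in the union. By induction, the same equivalence holds for all sentences. □

# 4 Soundness of CL4

**Lemma 4.1** *From a* **CL4**-*proof of $F$ one can effectively construct an HPM that wins $F^*$ for all $F$-admissible $^*$.*

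**Idea.** The machine walks up the proof. It plays the B-steps, lets the environment determine the A-steps, and copies moves between linked atoms. The walk ends at a stable formula, and the run is at least as good for the machine as the elementarization of that formula.

**Proof.** Let $e$ be the valuation on the tape. The machine maintains a descent from $F$ whose current formula $E$ is a line of the proof, initially the last. It stores $f$ as a finite list of changes to $e$.

Call a link **live** if its two atoms, as they appear in $fE$, have a common instance. This is decidable: rename the variables of the two atoms apart and equate their arguments. Later steps do not alter these atoms of $fE$.

**Procedure.** For $k=1,2,\ldots$, let $\Phi$ consist of the first $k$ labmoves on the run tape (all of them, if there are fewer), and do the following.

1. If a B- or C-step leads from $E$ to an earlier line, take it. If it is a B-step selecting $a$ at a node with address $\gamma$, make the move $\gamma a$.
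2. If there was no such step, then $E$ is justified by Rule **A**. In that case, if $\Phi$ resolves a choice quasiatom of $E$ belonging to the environment, take an A-step at it that selects the same option and leads to an earlier line. Rule **A** provides one.
3. For each atom of each live link, go in order through the environment's moves $\alpha$ that $\Phi$ delivers to that atom and that have not yet been copied. For each, make the move $\delta\alpha$, where $\delta$ is the address of the other atom of the link.

This defines an HPM, effectively from the proof and without reference to an interpretation. Fix an $F$-admissible $^*$ and a run $\Gamma$ produced by this machine on $e$.

**Claim 1** *The machine does not make the first illegal move of $\Gamma$. Also, as long as the position is legal:*

(†) *every option selected by the descent has been played at its node, and the machine has resolved no nodes other than those of its B-steps.*

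We argue by induction along the play, counting a B-step together with its move. A- and C-steps clearly preserve (†). By (†), all quasiatoms of $E$ are reached. Suppose the machine moves in a legal position.

If the move comes from item 1, its node belongs to the machine and, by (†), is unresolved. The local run there is empty, since there are no stray labmoves. So the move resolves the node, and is legal by Lemma 3.1(a).

If the move comes from item 3, it arrives at an atom of a live link and resolves nothing. Let $P$ be the general letter of the link and $\vec c$ a common instance. Both local runs are legal in $P[\vec c]$. They grow by copying, with the positive atom's run as $\Gamma^+$, because only item 3 sends moves of the machine to these atoms. By Lemmas 3.3(b) and 3.1(a), the move is legal. Claim 1 is proven.

An illegal $\Gamma$ is therefore won by the machine, so assume that $\Gamma$ is legal. Each step leads to an earlier line, so $E$ and $f$ eventually stop changing. From now on these letters denote the final values. By items 1 and 2, $E$ is justified by Rule **A**, and so is stable.

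The final descent agrees with $\Gamma$. Otherwise take a topmost node that is resolved by $\Gamma$ and at which no step was taken. By (†), it is a quasiatom of $E$ resolved by the environment. Item 2 would eventually have taken another step, a contradiction.

Define a structure $M$ as follows. Suppose $q$ was introduced to link a positive atom $\pi$ and a negative atom $\nu$ with general letter $P$. Then put
$$M\models q(\vec c)\quad\text{iff}\quad \vec c\text{ is an instance of }\nu\text{ and }\Gamma_\nu\text{ is }\top\text{-won in }P[\vec c].$$
For every other elementary letter $p$, let $M\models p(\vec c)$ iff $p[\vec c]$ is true. By stability, $f\|E\|$ is true in $M$. Using Lemma 3.2, we compare this evaluation with the $\Gamma$-reading of the residue.

- At the elementary atoms of the residue and at negative linked atoms, the two coincide.
- Suppose $q$ is true at an instance $\vec c$ of the positive linked atom $\pi$. Then $\vec c$ is also an instance of $\nu$, so the link is live and every original gets copied. Since $\Gamma_\nu$ is $\top$-won in $P[\vec c]$, so is $\Gamma_\pi$, by Lemma 3.3(a).
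- An unlinked general atom is false in $\|E\|$ if positive, and true if negative.

So passing to the $\Gamma$-reading can only turn positive atoms from false to true and negative atoms from true to false. By monotonicity the residue is true, and by Lemma 3.1(b) the machine wins $\Gamma$. □

# 5 Completeness of CL4

**Lemma 5.1** *Let $F$ be clean and unprovable. Then $F^*$ is not computable for some $F$-admissible $^*$ under which each elementary letter is a finitary $\Delta_2$ predicate, and each general letter $P$ is a game*
$$(P_{11}\sqcup\dots\sqcup P_{1m})\sqcap\dots\sqcap(P_{m1}\sqcup\dots\sqcup P_{mm})\tag{1}$$
*in which the $P_{ij}$ are finitary $\Delta_2$ predicates.*

**Idea.** In game (1) each player chooses one number. The environment always chooses the number of the occurrence in which it is playing. A positive and a negative occurrence then end at the same $P_{ij}$ only if the machine, in each of them, chooses the number of the other. We treat this event as a C-step. The environment keeps the formula unprovable until play stops, and a countermodel then tells us how to define the predicates.

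**Proof.** Number the occurrences of general atoms in $F$ consecutively from 1, and let $m\ge2$ be at least their number. Pick a variable $w$ not occurring in $F$, and distinct variables $z_1,z_2,\ldots$ other than $w$.

Each $k$-ary letter gets the canonical tuple $\vec z=z_1,\ldots,z_k$. An elementary letter $p$ will be interpreted as a predicate $p(\vec z,w)$, and a general letter $P$ as (1) with predicates $P_{ij}(\vec z,w)$. The values of these predicates at $w=n$ will be chosen to defeat $\mathcal H_n$, the $n$th HPM in an effective enumeration.

Whatever the predicates are, the legal runs of (1) are the initial segments of the runs $\langle\bot i,\top j\rangle$ with $1\le i,j\le m$. So (1) is unistructural in every variable, and is static by the fact quoted in Section 1. Thus $^*$ will be $F$-admissible. By Lemma 3.1(a), we can also decide which positions of $F^*$ are legal before defining the predicates.

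Let $V$ be the set of variables other than $w$ that are not quantified in $F$. As $F$ is clean, $V$ contains its free variables. Fix a computable bijection from $V$ onto the set of constants not occurring in $F$. Let $e_n$ extend this bijection by sending $w$ to $n$ and the remaining variables to $0$. Call the members of $V$ and the constants of $F$ **names**. Every constant $c$ is the $e_n$-value of exactly one name $\hat c$.

The following procedure uses the halting oracle. Given $n$, it simulates a play of $\mathcal H_n$ on $e_n$, acting as the environment. It maintains the current position $\Phi$ and a descent from $F$ with current formula $E$, whose valuation always remains $e_n$.

**Procedure.** Alternate the following two phases.

*Phase 1.* Perform these actions, in some fixed order of preference, until none applies. All resulting moves are made in the next clock cycle.

- **Sign.** If general atom number $k$ is reached and the environment has a legal move there, play the option $k$ in it.
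- **Link.** If a positive and a negative general quasiatom of $E$ have the same letter and the same local run of length two, link them by a C-step.
- **Choose.** If an A-step leads from $E$ to an unprovable formula, take it and play the selected option at its node. For a quantifier, test only the step that uses the first $y\in V$ not occurring in $E$, and select $e_n(y)$.

*Phase 2.* Ask the oracle whether $\mathcal H_n$ will make another move if the environment makes no moves beyond these. If not, stop. If so, simulate it up to that move, and stop if the move is illegal. If the move resolves a node, take the B-step that selects the same option, using the term $\hat c$ when a constant $c$ is chosen for a quantifier.

These B-steps are permitted, because no name is quantified in $E$. The questions put to the oracle concern provability or a computation on the computable valuation $e_n$, so they are recursively enumerable.

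Unless the machine moves illegally, the procedure maintains the following conditions:

- $\Phi$ is legal and the descent agrees with it;
- all constants and free variables of $E$ are names;
- $E$ is unprovable.

The first two hold by construction. The third is preserved by A-steps because we test them, and by B- and C-steps because of Rules **B** and **C**.

The procedure stops. Indeed, each action and each legal move of the machine resolves a node of $F$, makes one of the at most two moves in a general atom, or links two unlinked atoms. This can happen only finitely often. After the stop the environment stays silent forever. Let $\Gamma$ be the resulting run of $\mathcal H_n$ on $e_n$.

If the stop was caused by an illegal move, then $\mathcal H_n$ loses $\Gamma$ under any choice of predicates, and we make them all false at $w=n$. Otherwise $\Gamma$ is the final $\Phi$, and no action of Phase 1 applies. Assume this from now on.

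Since Choose does not apply, the tested A-steps all lead to provable formulas, and these form a set of premises as required by Rule **A**. But $E$ is unprovable, so it is not stable. The sentence $e_n\|E\|$ arises from $\|E\|$ by replacing its free variables with distinct new constants, so it is not valid either. Let $M_n$ be the structure falsifying it given by Lemma 3.4.

Define the predicates at $w=n$ as follows.

- $p(\vec c,n)$ holds iff $M_n\models p(\vec c)$.
- If positive atom $i$ and negative atom $j$ have the letter $P$ in $F$ and were linked by introducing $q$, then $P_{ij}(\vec c,n)$ holds iff $M_n\models q(\vec c)$.
- In all other cases, $P_{ij}(\vec c,n)$ holds iff atom $j$ is a reached negative atom with letter $P$ and local run $\langle\bot i,\top j\rangle$.

**Claim 1** *At every reached atom, the $\Gamma$-reading coincides with the evaluation of $e_n\|E\|$ in $M_n$.*

This is immediate for the elementary atoms of the residue, so consider the general ones. Since Sign does not apply, a reached positive atom $i$ has a local run of the form $\langle\bot i\rangle$ or $\langle\bot i,\top j\rangle$. A reached negative atom $j$ has one of the form $\langle\rangle$ or $\langle\bot i,\top j\rangle$.

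The run $\langle\bot i,\top j\rangle$ can thus occur only at a positive atom $i$ and at a negative atom $j$. Linked atoms have equal local runs, and Link does not apply. Hence, if this run occurs at both atoms and they have the same letter in $F$, they are linked to each other. There are now three cases for an atom with letter $P$.

- *The atom is linked, with new letter $q$.* Its local run $\langle\bot i,\top j\rangle$ is $\top$-won in $P[\vec c]$ iff $P_{ij}(\vec c,n)$ holds, that is, iff $M_n\models q(\vec c)$.
- *The atom is positive and unlinked.* The run $\langle\bot i\rangle$ is lost by $\top$. So is $\langle\bot i,\top j\rangle$, because atom $j$ cannot be a negative $P$-atom with this run, which makes $P_{ij}$ false. The atom reads as $\bot$.
- *The atom is negative and unlinked.* The run $\langle\rangle$ is $\top$-won. So is $\langle\bot i,\top j\rangle$, because it makes $P_{ij}$ true. The atom reads as $\top$.

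Claim 1 is proven.

By Claim 1 and Lemma 3.2, the residue is false in the $\Gamma$-reading. By Lemma 3.1(b), $\mathcal H_n$ loses $\Gamma$ in $e_n[F^*]$. This holds for every $n$, so $F^*$ is not computable.

Finally, to evaluate one of our predicates at $(\vec c,n)$, run the procedure on $n$ and, if necessary, consult $M_n$. This is a terminating computation with the halting oracle. By Post's theorem, the predicates are $\Delta_2$. □

# 6 Appendix A: Variables that are both free and bound

The formula
$$p(x)\to\forall x\bigl(r(x)\vee\sqcup y\,p(y)\bigr)$$
is valid: the machine reads the value of $x$ from the valuation tape and chooses it for $y$. However, it is not stable, and its only steps are B-steps to formulas $p(x)\to\forall x\bigl(r(x)\vee p(t)\bigr)$ with $t$ different from $x$. These are not stable and admit no steps. So the formula is unprovable, and cleanness cannot be omitted from the completeness statement.

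The convention costs no generality. Given any $F$, let $F'$ be the clean formula obtained by renaming its quantified variables to fresh ones. Then Theorem 2.2 holds for $F$, with provability of $F'$ in place of provability of $F$.

To see this, note that Lemma 3.1 describes $e[F^*]$ in terms of the games $L[\vec c]$, in a way unaffected by the renaming. Given an $F$-admissible $^*$ and a valuation $e$, let $L^\star$ depend only on its canonical tuple and take the value $L[\vec c]$ at $\vec c$. Then $^\star$ is $F'$-admissible and $e[F^*]=e[(F')^\star]$. So the machine extracted from a proof of $F'$ wins $F^*$. If $F'$ is unprovable, apply the proof of Lemma 5.1 to it with $w$ chosen outside $F$ as well. The resulting interpretation is admissible for both formulas and gives them the same non-computable game.
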